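\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dig}{\operatorname{dig}}

\begin{document}

\title[Non-polytopal squeezed spheres]{Explicit non-polytopal squeezed spheres and sign patterns of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai proved by counting that most of his squeezed spheres are not
boundaries of convex polytopes, which left the problem of exhibiting
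one. We solve this problem by encoding sign matrices in squeezed
spheres, in such a way that a convex realization gives a matrix of
small rank with the prescribed signs. We obtain a non-polytopal
squeezed sphere with $280$ vertices, and examples of every dimension
at least six built from a Hadamard matrix. A second and much larger
construction covers dimensions four and five, as well as
$(d-1)$-spheres with $d+4$ vertices. Neither the dimension four nor
the number $d+4$ can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial $(d-1)$-sphere is {\it polytopal} if it is isomorphic to
the boundary complex of a convex $d$-polytope. In their proof of the
sufficiency part of the $g$-theorem, Billera and Lee \cite{BL81}
constructed polytopal spheres as boundaries of certain balls formed by
facets of a cyclic polytope. Kalai \cite{Ka88} extended the
construction to all order ideals of a natural poset of these facets,
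and called the resulting complexes {\it squeezed spheres}. They are
shellable by a theorem of Lee \cite{Le00}, and Murai \cite{Mu07}
studied the generic initial ideals of their Stanley--Reisner ideals.
The following is known about squeezed $(d-1)$-spheres with $n$
vertices.
\begin{itemize}
\item[i)] They are all polytopal if $d\le 4$. For $d=3$ this follows
from Steinitz's theorem, and for $d=4$ it is due to Pfeifle
\cite{Pf02}.
\item[ii)] They are all polytopal if $n\le d+3$, by a theorem of Mani
\cite{Ma72}.
\item[iii)] If $d\ge 5$ is fixed and $n$ is large, then most of them
are not polytopal \cite{Ka88}.
\end{itemize}

\vskip 2mm

Statement iii) is proved by comparing the number of squeezed spheres
with the upper bounds of Goodman--Pollack \cite{GP86} and Alon
\cite{Al86} for the number of polytopes. This comparison does not say
which spheres fail to be polytopal, and to our knowledge no particular
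squeezed sphere has been shown to be non-polytopal (see \cite{Le00},
\cite{Pf02} for the background of this question). We give such spheres
for all but finitely many of the pairs $(d,n)$ allowed by i) and ii).

\begin{theorem}\label{main}
Set $Q=2^{65545}+512$. In each of the following cases, the
constructions of Sections 3 and 4 give an explicit squeezed
$(d-1)$-sphere with exactly $n$ vertices that is not polytopal.
\begin{itemize}
\item[(1)] $d\ge 275$ and $n\ge d+5$.
\item[(2)] $d\ge 7$ and $n\ge d+32765$.
\item[(3)] $d\ge 5$ and $n\ge d+1+Q$.
\item[(4)] $d\ge 2Q-1$ and $n\ge d+4$.
\end{itemize}
\end{theorem}

\vskip 2mm

In Section 2 we show that a convex realization of a squeezed sphere
determines the signs of certain determinants, and that on one rank of
Kalai's poset these signs can be prescribed. Deducing signs of
determinants from convexity is a standard step in proofs of
non-polytopality, see \cite{BS89}.

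\vskip 2mm

In Section 3 we arrange some of these determinants in a matrix of
bounded rank. Lower bounds for the rank of a matrix with given signs
then prove (1) and (2). For (1) elementary linear algebra is enough,
and the smallest of our spheres is written out in Example~\ref{280}.
For (2) we use a theorem of Forster \cite{Fo02}.

\vskip 2mm

Section 4 deals with (3) and (4), where the determinants cannot be
arranged in such a matrix. There we place every sign pattern of a
fixed size inside a single sphere and apply a theorem of Warren
\cite{Wa68}. These spheres are given by a closed formula, but they are
very large, and we make no claim that any of the thresholds $275$,
$32765$ and $Q$ is close to optimal.

\section{Squeezed spheres and signs of determinants}

Fix integers $d\ge 3$ and $n\ge d+1$, and set
$$k=\lceil d/2\rceil, \qquad c=n-d-1.$$
Let $E=\emptyset$ if $d$ is odd and $E=\{0\}$ if $d$ is even. The set
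$V=E\cup\{1,\ldots,2k+c\}$ has $n$ elements. Consider the poset
$$Y=\{\la=(\la_1,\ldots,\la_k)\in\mathbb{Z}^k \mid
0\le\la_1\le\cdots\le\la_k\le c\}$$
with the componentwise order. It is graded by
$|\la|=\la_1+\cdots+\la_k$, and $\la'$ covers $\la$ precisely when it
is obtained by adding $1$ to one entry. To $\la\in Y$ we attach the
$(d+1)$-element set
$$G(\la)=E\cup\bigcup_{j=1}^k\{\la_j+2j-1,\ \la_j+2j\}\subseteq V.$$

\begin{definition}[{Kalai, \cite{Ka88}}]
Let $I$ be a non-empty order ideal of $Y$. The {\it squeezed ball}
$B(I)$ is the simplicial complex with facets $G(\la)$, $\la\in I$. Its
boundary $S(I)$ is the {\it squeezed sphere} of $I$.
\end{definition}

Kalai proved that $B(I)$ is a shellable $d$-ball, so $S(I)$ is a
$(d-1)$-sphere. Its facets are the $d$-element sets that lie in
exactly one facet of $B(I)$. For $F\subseteq V$, we write $[F]$ for
the simplex $F$ oriented by the increasing order of its vertices.

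\begin{lemma}\label{orientation}
Let $I$ be a non-empty order ideal of $Y$.
\begin{itemize}
\item[i)] A $d$-element set lies in at most two of the sets $G(\la)$,
$\la\in Y$.
\item[ii)] The cycle $\partial\sum_{\la\in I}[G(\la)]$ has the form
$\sum_F\varepsilon_F[F]$, where $F$ runs over the facets of $S(I)$ and
$\varepsilon_F=\pm1$.
\item[iii)] Every vertex of $B(I)$ is a vertex of $S(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
Place $v\in V$ at the point $(v,v^2,\ldots,v^d)\in\bR^d$. The
polynomial $\prod_{g\in G(\la)}(t-g)$ is monic of degree $d+1$,
vanishes on $G(\la)$ and is positive on $V\setminus G(\la)$. Hence
each $G(\la)$ is a $d$-simplex of the regular triangulation defined by
the heights $v^{d+1}$. In particular these simplices have disjoint
interiors, which gives i).

By the Vandermonde formula, all the $[G(\la)]$ have the same
orientation in $\bR^d$. Two of them with a common $(d-1)$-face lie on
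opposite sides of it, so that face cancels in the boundary. This gives
ii). Finally, every $v\in V$ is an extreme point of the convex hull of
$V$, so it is not interior to $B(I)$.
\end{proof}

\subsection{Signs forced by convexity}
Given vectors $u_v\in\bR^{d+1}$ for $v\in V$, we set
$$D(\la)=\det(u_v)_{v\in G(\la)},$$
with the columns in increasing order of $v$.

\begin{lemma}\label{cover}
Assume that $S(I)$ is polytopal and has vertex set $V$. Then there are
vectors $u_v\in\bR^{d+1}$ such that
$$D(\la)>0>D(\la')$$
whenever $\la\in I$, $\la'\notin I$ and $\la'$ covers $\la$.
\end{lemma}

\begin{proof}
Let $P\subseteq\bR^d$ be a polytope with vertices $p_v$, $v\in V$, and
boundary complex $S(I)$, and set $u_v=(1,p_v)$. For a facet $F$ of
$S(I)$, let $u_F$ be the list of the $u_v$, $v\in F$, in increasing
order of $v$. The vertices outside $F$ lie strictly on the inner side
of the hyperplane spanned by $F$. Thus
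$$\eta_F=\sgn\det(u_v,u_F)\in\{1,-1\}$$
does not depend on $v\notin F$, and $\sum_F\eta_F[F]$ is a fundamental
cycle of $\partial P$. Such a cycle is unique up to sign. After
reflecting $P$ if necessary, we may therefore assume that
$\eta_F=\varepsilon_F$ for all $F$, with $\varepsilon_F$ as in
Lemma~\ref{orientation}.

Now let $\la$ and $\la'$ be as in the statement. The set $G(\la')$
arises from $G(\la)$ by replacing a pair $\{i,i+1\}$ with
$\{i+1,i+2\}$. So
$$G(\la)=F\cup\{i\} \quad\text{and}\quad G(\la')=F\cup\{i+2\}$$
for a $d$-element set $F$ containing $i+1$. By
Lemma~\ref{orientation}~i), the only facet of $B(I)$ containing $F$ is
$G(\la)$. Hence $F$ is a facet of $S(I)$, and $\varepsilon_F=(-1)^q$,
where $q$ is the number of elements of $F$ smaller than $i$. Exactly
$q+1$ elements of $F$ are smaller than $i+2$. It follows that
$$D(\la)=(-1)^q\det(u_i,u_F)>0, \qquad
D(\la')=(-1)^{q+1}\det(u_{i+2},u_F)<0.$$
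\end{proof}

We apply this lemma to order ideals that are cut off along one rank.
For $0<R<kc$, set
$$Y_R=\{\la\in Y\mid |\la|=R,\ \la_{k-1}>0\}.$$
For any subset $A\subseteq Y_R$, the set
$$I(R,A)=\{\la\in Y\mid |\la|<R\}\ \cup\ A\ \cup\
\{\la\in Y\mid \la_{k-1}=0\}$$
is an order ideal. We denote its squeezed sphere by $S(R,A)$. The sets
$G(0,\ldots,0,j)$ with $0\le j\le c$ cover $V$, so $S(R,A)$ has
exactly $n$ vertices by Lemma~\ref{orientation}~iii).

\begin{proposition}\label{slice}
If $S(R,A)$ is polytopal, then there are vectors $u_v\in\bR^{d+1}$,
$v\in V$, such that
$$D(\la)>0 \ \text{ for } \la\in A, \qquad
D(\la)<0 \ \text{ for } \la\in Y_R\setminus A.$$
\end{proposition}

\begin{proof}
Take the vectors of Lemma~\ref{cover}. Since $R<kc$, each $\la\in A$
is covered by some $\la'\in Y$. We have $|\la'|=R+1$ and
$\la'_{k-1}>0$, so $\la'\notin I(R,A)$ and $D(\la)>0$. An element
$\la\in Y_R\setminus A$ does not belong to $I(R,A)$, and it covers an
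element of rank $R-1$, which does. Hence $D(\la)<0$.
\end{proof}

\subsection{Reducing the size of the determinants}
The {\it conjugate} of $\la\in Y$ is the sequence
$\la^*=(\la^*_1,\ldots,\la^*_c)$ given by
$\la^*_s=\#\{j\mid\la_j\ge s\}$. Conjugation is a bijection from $Y$
onto the set of integer sequences with
$k\ge\la^*_1\ge\cdots\ge\la^*_c\ge0$, and it preserves the sum of the
entries. When $\la$ or $\la^*$ has few non-zero entries, $D(\la)$ can
be written as a small determinant.

\begin{lemma}\label{reduction}
Let $u_v\in\bR^{d+1}$, $v\in V$, be arbitrary vectors.
\begin{itemize}
\item[i)] Let $1\le r\le k$. There are vectors $\bar u_v\in\bR^{2r}$
such that, for all $\la\in Y$ whose first $k-r$ entries vanish,
$$D(\la)=\det\big(\bar u_{\la_j+2j-1},\ \bar u_{\la_j+2j}\big)_{k-r<j\le k}.$$
\item[ii)] Let $1\le r\le c$. There are vectors $w_v\in\bR^r$ such
that, for all $\la\in Y$ with $\la^*_s=0$ for $s>r$,
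$$D(\la)=\det(w_{h_1},\ldots,w_{h_r}), \qquad\text{where }
h_s=s+2(k-\la^*_s).$$
\end{itemize}
\end{lemma}

\begin{proof}
In both parts we may assume that one of the determinants in question
is non-zero, as otherwise zero vectors will do.

i) All the sets $G(\la)$ begin with $F_0=E\cup\{1,\ldots,2(k-r)\}$,
and the vectors $u_{F_0}$ are linearly independent. Choose a linear
surjection $\pi:\bR^{d+1}\to\bR^{2r}$ whose kernel is their span,
normalized so that
$$\det(u_{F_0},y_1,\ldots,y_{2r})=\det(\pi y_1,\ldots,\pi y_{2r})$$
for all $y_1,\ldots,y_{2r}$. Then $\bar u_v=\pi u_v$ has the required
property.

ii) This is Gale duality. All the sets $G(\la)$ lie in
$W=E\cup\{1,\ldots,2k+r\}$, which has $d+1+r$ elements. The $j$-th
pair of $G(\la)$ is preceded by exactly $\la_j$ elements of
$W\setminus G(\la)$. So the $s$-th element of $W\setminus G(\la)$ is
preceded by the $k-\la^*_s$ pairs with $\la_j<s$, and it equals $h_s$.

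The matrix $(u_v)_{v\in W}$ has rank $d+1$. Let $w_v$, $v\in W$, be
the rows of a matrix whose $r$ columns form a basis of its kernel. By
the relation between the Pl\"ucker coordinates of a subspace and those
of its orthogonal complement, there is a constant $\kappa\ne0$ with
$$D(\la)=\kappa\,(-1)^{h_1+\cdots+h_r}\det(w_{h_1},\ldots,w_{h_r}).$$
Since $h_s\equiv s \pmod 2$, the factor in front of the determinant
does not depend on $\la$. We remove it by rescaling the first
coordinate of all the $w_v$.
\end{proof}

\section{Non-polytopal spheres from sign matrices}

Suppose that $\la$, or $\la^*$, has four entries at our disposal. We
can move two of them in opposite directions, and independently do the
same with the other two, without changing $|\la|$. The corresponding
determinants form a matrix. Its signs are prescribed by
Proposition~\ref{slice}, while its rank is bounded by
Lemma~\ref{reduction}.

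For integers $i,t\ge0$, we write $\dig_i(t)\in\{0,1\}$ for the
coefficient of $2^i$ in the binary expansion of $t$.

\subsection{Spheres with few vertices}
Assume that $d\ge275$ and $n\ge d+5$, that is, $k\ge138$ and $c\ge4$.
For $0\le a\le6$ and $0\le b\le63$, define $\la(a,b)\in Y$ by
$$\la(a,b)^*=(138-a,\ 126+a,\ 126-b,\ b,\ 0,\ldots,0).$$
These sequences are weakly decreasing, their sum is $390<kc$, and
their first entry is at least $2$. So the $\la(a,b)$ are distinct
elements of $Y_{390}$.

\begin{theorem}\label{few}
Let $A=\{\la(a,b)\mid\dig_a(b)=0\}$. Then $S(390,A)$ is not polytopal.
\end{theorem}

\begin{proof}
Suppose that it is, and take the vectors of Proposition~\ref{slice}.
The entry $M_{a,b}=D(\la(a,b))$ of the resulting $7\times64$ matrix
$M$ is positive if $\dig_a(b)=0$ and negative otherwise.

By Lemma~\ref{reduction}~ii) with $r=4$, we have
$$M_{a,b}=(w_{h_1}\wedge w_{h_2})\wedge(w_{h_3}\wedge w_{h_4})
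\in{\textstyle\bigwedge^4}\bR^4=\bR,$$
where $h_1,h_2$ depend only on $a$, and $h_3,h_4$ depend only on $b$.
As $\dim\bigwedge^2\bR^4=6$, the rank of $M$ is at most $6$. Hence
there are real numbers $t_0,\ldots,t_6$, not all zero, such that
\begin{equation}\label{dependence}
\sum_{a=0}^6t_aM_{a,b}=0 \qquad\text{for all } b.
\end{equation}
We may assume that $t_6\ge0$. Let $b$ be the sum of the powers $2^a$
with $t_a<0$, so that $0\le b\le63$. For this $b$, every term of
\eqref{dependence} with $t_a\ne0$ is positive. This is impossible.
\end{proof}

\begin{example}\label{280}
Take $d=275$ and $n=280$. The sets $G(\la)$ are the complements in
$\{1,\ldots,280\}$ of the quadruples $h_1<h_2<h_3<h_4$ with
$h_s\equiv s\pmod2$, and
$$|\la|=557-\tfrac12(h_1+h_2+h_3+h_4).$$
So the facets of the squeezed ball in Theorem~\ref{few} are the
complements of
\begin{itemize}
\item all such quadruples with $h_1+h_2+h_3+h_4>334$, and
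\item the quadruples $\{1+2a,\ 26-2a,\ 27+2b,\ 280-2b\}$ with
$0\le a\le6$, $0\le b\le63$ and $\dig_a(b)=0$.
\end{itemize}
Its boundary is a non-polytopal squeezed $274$-sphere with $280$
vertices.
\end{example}

\subsection{Spheres of small dimension}
When the four entries are those of $\la$ itself, the bound on the rank
is $70$. The preceding argument would then need $2^{70}$ columns, so
we use the following result instead.

\begin{theorem}[{Forster, \cite{Fo02}}]\label{Forster}
Let $H$ be an $N\times N$ matrix with entries $\pm1$ and pairwise
orthogonal rows. Every real matrix $M$ with $\sgn M_{a,b}=H_{a,b}$ for
all $a,b$ has rank at least $\sqrt N$.
\end{theorem}

Set $s=2^{13}-1=8191$. Assume that $d\ge7$ and $n\ge d+32765$, that
is, $k\ge4$ and $c\ge4s$. For $0\le a,b\le s$, we now set
$$\la(a,b)=(0,\ldots,0,\ a,\ 2s-a,\ 2s+b,\ 4s-b).$$
These are distinct elements of $Y_{8s}$, and $8s<kc$. Let $H$ be
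Sylvester's Hadamard matrix of order $2^{13}$, given by
$$H_{a,b}=(-1)^{\sum_i\dig_i(a)\dig_i(b)}.$$

\begin{theorem}\label{Hadamard}
Let $A=\{\la(a,b)\mid H_{a,b}=1\}$. Then $S(8s,A)$ is not polytopal.
\end{theorem}

\begin{proof}
Otherwise, Proposition~\ref{slice} gives a matrix
$M_{a,b}=D(\la(a,b))$ with the signs of $H$. By
Lemma~\ref{reduction}~i) with $r=4$, the entry $M_{a,b}$ is the
determinant of eight vectors of $\bR^8$. The first four depend only on
$a$, and the last four depend only on $b$. Laplace expansion along the
first four columns shows that $M$ has rank at most $\binom84=70$.
Since $\sqrt{2^{13}}>90$, this contradicts Theorem~\ref{Forster}.
\end{proof}

\begin{remark}
For $d=7$ there is also a neighborly example. Take $c=4s+1$, add $1$
to each entry of every $\la(a,b)$, and let $A'$ be the set obtained
from $A$ in this way. Consider the order ideal
$$I=\{\la\mid|\la|<8s+4\}\ \cup\ A'\ \cup\ \{\la\mid\la_1=0\}.$$
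The shifted elements have positive first entry, so the proofs of
Proposition~\ref{slice} and Theorem~\ref{Hadamard} apply to them, and
$S(I)$ is not polytopal. Any three vertices lie in some $G(\la)$ with
$\la_1=0$. They also span a face of the cyclic $7$-polytope that
contains $B(I)$ in the proof of Lemma~\ref{orientation}, and hence a
face of $S(I)$. Thus $S(I)$ is a neighborly $6$-sphere with $32773$
vertices.
\end{remark}

\section{Dimensions four and five, and spheres with $d+4$ vertices}

It remains to treat $k=3$ and $c=3$. Only three entries are available
now, and on a fixed rank any two of them determine the third. We
replace the bound on the rank by a bound on the number of sign
patterns. Bounds of this kind were used for polytopes in \cite{GP86},
\cite{Al86}, and for sign matrices in \cite{AFR85}.

\begin{theorem}[{Warren, \cite[Theorem~3]{Wa68}}]\label{Warren}
Let $f_1,\ldots,f_N$ be real polynomials of degree at most $\delta\ge1$
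in $\ell\le N$ variables. At most $(4e\delta N/\ell)^\ell$ elements of
$\{1,-1\}^N$ are of the form $(\sgn f_1(x),\ldots,\sgn f_N(x))$ with
$x\in\bR^\ell$.
\end{theorem}

For the rest of the paper, set
$$m=256,\qquad T=2^{m^2},\qquad Q=2(T+1)m,\qquad R=Q+Tm.$$
This $Q$ is the constant of Theorem~\ref{main}.

\begin{corollary}\label{missing}
Given $m^2$ real polynomials of degree at most $6$ in at most $25m$
variables, some element of $\{1,-1\}^{m^2}$ does not occur as their
sign pattern.
\end{corollary}

\begin{proof}
We may add unused variables and assume that there are $25m=6400$ of
them. By Theorem~\ref{Warren}, the number of patterns that occur is at
most
$$(24em/25)^{6400}<1024^{6400}=2^{64000}<2^{65536}=2^{m^2}.$$
\end{proof}

For $0\le t<T$ and $0\le a,b<m$, consider the integers
$$\theta_1=tm+a,\qquad\theta_2=Tm+b,\qquad\theta_3=Q-tm-a-b.$$
They determine $(t,a,b)$, and they satisfy
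$$0\le\theta_1<\theta_2<\theta_3\le Q,\qquad
\theta_1+\theta_2+\theta_3=R<3Q.$$
Define $\la(t,a,b)\in Y$ by
\begin{align}
\la(t,a,b)&=(0,\ldots,0,\theta_1,\theta_2,\theta_3)
&&\text{if $k\ge3$ and $c\ge Q$,}\label{primal}\\
\la(t,a,b)^*&=(\theta_3,\theta_2,\theta_1,0,\ldots,0)
&&\text{if $k\ge Q$ and $c\ge3$.}\label{dual}
\end{align}
If both conditions hold, either definition may be used. In each case
$R<kc$, and the $\la(t,a,b)$ are distinct elements of $Y_R$.

\begin{theorem}\label{three}
Let $A=\{\la(t,a,b)\mid\dig_{am+b}(t)=0\}$. Then $S(R,A)$ is not
polytopal.
\end{theorem}

\begin{proof}
Suppose that it is. By Proposition~\ref{slice}, there are vectors
$u_v$ such that
\begin{equation}\label{digits}
\sgn D(\la(t,a,b))=(-1)^{\dig_{am+b}(t)}.
\end{equation}
As $t$ runs from $0$ to $T-1$, the right-hand side, viewed as a
function of $(a,b)$, runs through all of $\{1,-1\}^{m^2}$.

\vskip 2mm

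We begin with definition \eqref{primal}. Let $x_0,\ldots,x_m$,
$y_0,\ldots,y_m$ and $z_0,\ldots,z_{2m-1}$ be vectors of six
indeterminates each, and set
$$f_{a,b}=\det(x_a,\ x_{a+1},\ y_b,\ y_{b+1},\ z_{a+b+1},\ z_{a+b})
\qquad(0\le a,b<m).$$
These are $m^2$ polynomials of degree $6$ in $24m+12\le25m$ variables.
Take the vectors $\bar u_v\in\bR^6$ of Lemma~\ref{reduction}~i) with
$r=3$. For a fixed $t$, the substitution
$$x_i=\bar u_{tm+i+2k-5},\qquad y_i=\bar u_{Tm+i+2k-3},\qquad
z_i=\bar u_{Q-tm+2k-i}$$
turns $f_{a,b}$ into $D(\la(t,a,b))$ for all $a,b$. By \eqref{digits},
every element of $\{1,-1\}^{m^2}$ is then a sign pattern of the
$f_{a,b}$. This contradicts Corollary~\ref{missing}.

\vskip 2mm

For definition \eqref{dual}, let $x_0,\ldots,x_{m-1}$,
$y_0,\ldots,y_{m-1}$ and $z_0,\ldots,z_{2m-2}$ be vectors of three
indeterminates each, and set
$$f_{a,b}=\det(z_{a+b},\ y_b,\ x_a).$$
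These are $m^2$ cubics in $12m-3$ variables. By
Lemma~\ref{reduction}~ii) with $r=3$, we have
$D(\la(t,a,b))=\det(w_{h_1},w_{h_2},w_{h_3})$. For a fixed $t$, the
indices $h_1$, $h_2$ and $h_3$ depend only on $a+b$, $b$ and $a$
respectively. So again the numbers $D(\la(t,a,b))$ are the values of
the $f_{a,b}$ at a single point, and \eqref{digits} contradicts
Corollary~\ref{missing}.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
All the spheres $S(R,A)$ have dimension $d-1$ and exactly $n$
vertices. Cases (1) and (2) are Theorems~\ref{few} and \ref{Hadamard}.
The conditions in (3) and (4) are those of \eqref{primal} and
\eqref{dual}, so these cases follow from Theorem~\ref{three}.
\qed

\begin{remark}
If $d\ge5$, $n\ge d+4$ and $n\ge3Q$, then $k,c\ge3$ and, since
$n\le2k+c+1$, one of $k$ and $c$ is at least $Q$. So
Theorem~\ref{main} covers all but finitely many pairs $(d,n)$ with
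$d\ge5$ and $n\ge d+4$. We do not decide the remaining pairs. In
particular, Example~\ref{280} shows that the least number of vertices
of a non-polytopal squeezed sphere is at most $280$, but we do not
know its exact value.
\end{remark}

\begin{thebibliography}{AFR85}

\bibitem[Al86]{Al86} N.~Alon, {\it The number of polytopes,
configurations and real matroids}, Mathematika {\bf 33} (1986), 62--71.

\bibitem[AFR85]{AFR85} N.~Alon, P.~Frankl and V.~R\"odl, {\it
Geometrical realization of set systems and probabilistic communication
complexity}, 26th Annual Symposium on Foundations of Computer Science,
IEEE, 1985, 277--280.

\bibitem[BL81]{BL81} L.~J.~Billera and C.~W.~Lee, {\it A proof of the
sufficiency of McMullen's conditions for $f$-vectors of simplicial
convex polytopes}, J. Combin. Theory Ser. A {\bf 31} (1981), 237--255.

\bibitem[BS89]{BS89} J.~Bokowski and B.~Sturmfels, {\it Computational
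synthetic geometry}, Lecture Notes in Math. 1355, Springer, 1989.

\bibitem[Fo02]{Fo02} J.~Forster, {\it A linear lower bound on the
unbounded error probabilistic communication complexity}, J. Comput.
System Sci. {\bf 65} (2002), 612--625.

\bibitem[GP86]{GP86} J.~E.~Goodman and R.~Pollack, {\it Upper bounds
for configurations and polytopes in $\bR^d$}, Discrete Comput. Geom.
{\bf 1} (1986), 219--227.

\bibitem[Ka88]{Ka88} G.~Kalai, {\it Many triangulated spheres},
Discrete Comput. Geom. {\bf 3} (1988), 1--14.

\bibitem[Le00]{Le00} C.~W.~Lee, {\it Kalai's squeezed spheres are
shellable}, Discrete Comput. Geom. {\bf 24} (2000), 391--396.

\bibitem[Ma72]{Ma72} P.~Mani, {\it Spheres with few vertices}, J.
Combin. Theory Ser. A {\bf 13} (1972), 346--352.

\bibitem[Mu07]{Mu07} S.~Murai, {\it Generic initial ideals and squeezed
spheres}, Adv. Math. {\bf 214} (2007), 701--729.

\bibitem[Pf02]{Pf02} J.~Pfeifle, {\it Kalai's squeezed $3$-spheres are
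polytopal}, Discrete Comput. Geom. {\bf 27} (2002), 395--407.

\bibitem[Wa68]{Wa68} H.~E.~Warren, {\it Lower bounds for approximation
by nonlinear manifolds}, Trans. Amer. Math. Soc. {\bf 133} (1968),
167--178.

\end{thebibliography}

\end{document}
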